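\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The inverse and the image of the H/Q-correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The H/Q-correspondence twists a hypercomplex manifold along a rotating vector
field. We show that, in dimension at least eight, the result is quaternionic
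exactly when the curvature of the twist is $Q$-hermitian. This condition is
missing from the original statement. With it, the correspondence becomes a
bijection onto quaternionic manifolds with a compatible complex structure and a
symmetry satisfying one open condition. We determine all germs of quaternionic
vector fields which occur. In particular, every quaternionic manifold with a
nowhere vanishing quaternionic vector field is locally a twist of a
hypercomplex manifold. We also find the two-form for which the
H/Q-correspondence inverts the Q/H-correspondence, solving a problem of
Cort\'es and Hasegawa, and we classify the translation invariant data for the
generalized supergravity c-map.
\end{abstract}

\tableofcontents

\section{Introduction}

The HK/QK-correspondence and its inverse relate hyper-K\"ahler manifolds with a
rotating Killing field to quaternionic K\"ahler manifolds with a Killing field
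\cite{Hay,ACM,H1}. Cort\'es and Hasegawa gave metric-free versions of both
directions, the Q/H-correspondence \cite{CH1} and the H/Q-correspondence
\cite{CH2}. The latter starts from a hypercomplex manifold $(M,I_1,I_2,I_3)$ of
dimension $4n$, a rotating vector field $Z$, a closed two-form $\Theta$ and a
function $f$ with $df=-\iota_Z\Theta$. One sets
\begin{equation}\label{Fa}
F=\Theta-\tfrac12 d((\iota_Z\Theta)\circ I_1),\qquad
a=f-\tfrac12\Theta(Z,I_1Z),
\end{equation}
assumes that $a$ (called $f_1$ there) has no zeros, and twists $M$ by a circle
bundle of curvature $F$. The main theorem \cite[Theorem 4.1]{CH2} asserts that
the resulting manifold $(\bar M,\bar Q)$ is quaternionic. It carries a vector
field $X$ preserving $\bar Q$. The problem of choosing $\Theta$ so as to invert
the Q/H-correspondence is posed in the introduction of \cite{CH2}.

In this paper we determine the domain, the inverse and the local image of this
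construction. We allow every closed two-form $F$ and every nowhere vanishing
function $a$ with $da=-\iota_ZF$. Such a pair need not have the form
(\ref{Fa}), even locally (Example \ref{noTheta}). First we show that, for
$n\ge2$, the twist is quaternionic if and only if $F$ is of type $(1,1)$ for
$I_1$, $I_2$ and $I_3$ (Theorem \ref{HQ}). The hypotheses of
\cite[Theorem 4.1]{CH2} do not imply this condition, so that theorem needs a
correction (Example \ref{counter} and Remark \ref{gap}). Here and below we
refer to the arXiv version of \cite{CH2}.

The structure $I_1$ descends to a complex structure $I$ on $\bar M$. It is
parallel for a unique quaternionic connection $\nabla^I$, and the function
\[ \lambda=-\tfrac1{4n}\Tr(I\circ\nabla^IX) \]
equals $-1/a$. We prove that $(\bar Q,I,X)$ determines the hypercomplex
manifold and all its data, and that $\lambda\neq0$ is the only local
restriction on $(\bar Q,I,X)$ (Theorem \ref{inverse}). No metric, volume form
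or condition on the Ricci tensor is involved.

Next we forget $I$ and ask which pairs $(\bar Q,X)$ occur near a point $x$.
Theorem \ref{image} gives the complete answer. All pairs with $X_x\ne0$ occur.
A pair with $X_x=0$ occurs if and only if $X$ is analytically linearizable at
$x$ and acts non-trivially on $\bar Q_x$. Then we solve the problem of
\cite{CH2}: the Q/H-correspondence is a special case of our inverse
construction, and Theorem \ref{QH} gives the inverting data explicitly. As an
application we find all translation invariant data for which the generalized
supergravity c-map is quaternionic (Theorem \ref{cmap}).

Several ingredients are known. Joyce \cite[Section 2]{J2} proved by twistor
methods that twisting by an instanton preserves quaternionic manifolds. This
contains the sufficiency of the condition on $F$; we give a direct proof
because we need the connection. The twist formalism and its duality are due to
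Swann \cite{Sw}, who also found the integrability conditions for twists of
invariant complex and hypercomplex structures. It was applied to the
HK/QK-correspondence in \cite{MS}. The connection $\nabla^I$ comes from
\cite{J1,AMP}; see \cite{B,Has} for recent work. When $\nabla^I$ preserves a
volume form, Hitchin \cite{H2} showed that $I$ defines an instanton line
bundle, and our inverse construction is the twist by this bundle. The role of
such bundles in the HK/QK-correspondence is discussed in \cite{H1} and
\cite[Section 5]{BC}. The results closest to Theorem \ref{image} are those of
Calderbank and Pedersen \cite{CP} on invariant complex structures in dimension
four, and the description by Bor\'owka and Calderbank \cite{BC} of circle
actions near fixed components of dimension $2n$.

The constructions fit together as follows.
\[
\begin{array}{c}(M,I_\alpha,Z,F,a)\\
\mbox{\scriptsize hypercomplex, $F$ $Q$-hermitian}\end{array}
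\ \underset{\mbox{\tiny Theorem \ref{inverse}}}
{\overset{\mbox{\tiny Theorem \ref{HQ}}}{\rightleftarrows}}\
\begin{array}{c}(\bar M,\bar Q,I,X)\\
\mbox{\scriptsize quaternionic, $\lambda\ne0$}\end{array}
\ \overset{\mbox{\tiny Theorem \ref{image}}}{\longrightarrow}\
(\bar M,\bar Q,X)
\]

\section{Preliminaries}

In this section we fix conventions and collect what we need about compatible
complex structures.

An almost quaternionic structure on a $4n$-manifold is a bundle $Q$ of
endomorphisms which is locally spanned by an \emph{admissible frame}, that is,
by anticommuting almost complex structures $I_1,I_2,I_3=I_1I_2$. A
\emph{quaternionic connection} is a torsion-free connection preserving $Q$. We
call $Q$ \emph{quaternionic} if such a connection exists and if, in the case
$n=1$, the conformal structure defined by $Q$ is anti-self-dual. The twistor
space is $\cZ=\{J\in Q\mid J^2=-\mathrm{id}\}$. A two-form is
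\emph{$Q$-hermitian} if it is invariant under all $J\in\cZ$, or equivalently
under $I_1$ and $I_2$.

An endomorphism $A$ normalizing $Q$ is uniquely the sum of an endomorphism
commuting with $Q$ and an element $A^Q\in Q$. For a quaternionic connection
$\nabla$ and an admissible frame we define $\theta=\sum\theta_\alpha I_\alpha$
by $\nabla I_\alpha=[\theta,I_\alpha]$. In particular,
\begin{equation}\label{nablaI}
\nabla I_1=2\theta_3\otimes I_2-2\theta_2\otimes I_3 .
\end{equation}
A vector field $X$ is \emph{quaternionic} if its flow preserves $Q$. Since
\begin{equation}\label{Lie}
L_XK=\nabla_XK-[\nabla X,K],\qquad K\in\Gamma(Q),
\end{equation}
this means that $\nabla X$ normalizes $Q$. We then put
$\mu^\nabla=(\nabla X)^Q$.

We use three standard facts. For (Q1) and (Q2) see \cite{AM} and
\cite[Sections 2 and 3]{CH1}. For (Q3) see \cite{AHS,S} and
\cite[Section 1]{BC}.

\begin{itemize}
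\item[(Q1)] The quaternionic connections are exactly the connections
$\nabla+S^\xi$, where $\xi$ is a one-form and
\[ S^\xi_UW=\xi(U)W+\xi(W)U-\sum_\alpha
\big(\xi(I_\alpha U)I_\alpha W+\xi(I_\alpha W)I_\alpha U\big). \]
One has $\Tr S^\xi_U=4(n+1)\xi(U)$.
\item[(Q2)] If $Q$ is quaternionic, there is a bilinear form $B$ with
\[ (R^\nabla_{U,W})^Q=\sum_\alpha
\big(B(U,I_\alpha W)-B(W,I_\alpha U)\big)I_\alpha . \]
For $n=1$, anti-self-duality holds if and only if
$R^\nabla_{U,W}+JR^\nabla_{JU,W}+JR^\nabla_{U,JW}-R^\nabla_{JU,JW}$
commutes with $J$ for all $J\in\cZ$. In particular it holds if
$(R^\nabla)^Q$ is $Q$-hermitian.
\item[(Q3)] If $Q$ is quaternionic, then $\cZ$ is a complex manifold. Its
complex structure acts at $J$ as $J$ on the $\nabla$-horizontal space and as
$K\mapsto JK$ on the vertical space, and it does not depend on $\nabla$. The
base has a real-analytic structure for which $Q$ is analytic and which induces
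the analytic structure of the complex manifold $\cZ$.
\end{itemize}

Since $(S^\xi_U)^Q=-\sum\xi(I_\alpha U)I_\alpha$, passing from $\nabla$ to
$\nabla+S^\xi$ has the effect
\begin{equation}\label{change}
\theta_\alpha\mapsto\theta_\alpha-\xi\circ I_\alpha,\qquad
\mu^\nabla\mapsto\mu^\nabla-\sum_\alpha\xi(I_\alpha X)I_\alpha .
\end{equation}

The equivalences in the next lemma are known \cite{AMP}. Its last assertion is
proved in \cite{H2} when there is a parallel volume form.

\begin{lemma}\label{cx}
For a section $I$ of the twistor space of a quaternionic manifold the
following are equivalent:
{\rm(a)} $I$ is integrable;
{\rm(b)} the image of $I$ is a complex submanifold of $\cZ$;
{\rm(c)} $I$ is parallel for a quaternionic connection $\nabla^I$.
The connection $\nabla^I$ is unique. In an admissible frame with $I_1=I$ its
connection form is $\theta^I_1I$, and $d\theta_1^I$ is $Q$-hermitian.
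\end{lemma}

\begin{proof}
Take any quaternionic connection and a frame with $I_1=I$. By (\ref{nablaI}),
\[ E_U:=\nabla_{IU}I-I\nabla_UI=e(U)I_2+e(I_1U)I_3,\qquad
e=2(\theta_3\circ I_1-\theta_2). \]
By (Q3), condition (b) means $e=0$. By (\ref{change}), condition (c) means that
$\theta_2=\xi\circ I_2$ and $\theta_3=\xi\circ I_3$ for some $\xi$. This is
solvable exactly when $e=0$, and the solution is unique, hence global. Clearly
(c) implies (a). The Nijenhuis tensor of $I$ is $\pm(E_UW-E_WU)$. For $W=I_2U$
its component in $\langle U,I_1U\rangle$ along $\langle I_2U,I_3U\rangle$ is
$\mp(e(U)U+e(I_1U)I_1U)$. So (a) implies $e=0$.

For $\nabla^I$ we have $R^Q=d\theta^I_1\otimes I$. By (Q2), the forms
$B(\cdot,I_\beta\,\cdot)$ are symmetric for $\beta=2,3$, that is,
$B(I_\beta U,I_\beta W)=-B(W,U)$. Hence $B$ is $I_1$-invariant, and for
$\beta=2,3$
\[ d\theta^I_1(I_\beta U,I_\beta W)=B(I_1W,U)-B(I_1U,W)=d\theta^I_1(U,W).
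\qedhere \]
\end{proof}

Let $X$ be a quaternionic vector field with $L_XI=0$. It preserves $\nabla^I$
by uniqueness, and (\ref{Lie}) shows that
\[ (\nabla^IX)^Q=\lambda I,\qquad \lambda=-\tfrac1{4n}\Tr(I\circ\nabla^IX). \]
The function $\lambda$ is $X$-invariant.

\begin{definition}
A \emph{rotating triple} $(Q,I,X)$ consists of a quaternionic structure $Q$, an
integrable section $I$ of $\cZ$ and a quaternionic vector field $X$ such that
$L_XI=0$ and $\lambda$ has no zeros.
\end{definition}

On a hypercomplex manifold we write $Q=\langle I_1,I_2,I_3\rangle$ and denote
by $\nabla^0$ the Obata connection, the unique torsion-free connection with
$\nabla^0I_\alpha=0$. As in \cite{CH2}, a vector field $Z$ is \emph{rotating}
if $L_ZI_1=0$ and $L_ZI_2=-2I_3$. Its flow turns $(I_2,I_3)$ by constant angles
and therefore preserves $Q$ and $\nabla^0$.

\section{Twists of quaternionic connections}

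In this section we compute the torsion produced by a twist and decide when it
can be removed. We use a form of Swann's construction \cite{Sw} which covers
the local and the global case at once.

\begin{definition}
A \emph{correspondence space} $(P,\eta,X_P,Z_1)$ is a manifold $P$ with a
one-form $\eta$ and two commuting vector fields preserving $\eta$, such that
$\eta(X_P)=1$ and $a:=\eta(Z_1)$ has no zeros. We require that the spaces $M$
and $\bar M$ of integral curves of $X_P$ and $Z_1$ are manifolds and that
$\pi:P\to M$ and $\bar\pi:P\to\bar M$ are submersions. We call $\bar M$ the
\emph{twist} of $M$ and set $Z=\pi_*Z_1$, $X=\bar\pi_*X_P$.
\end{definition}

The function $a$ descends to $M$ and to $\bar M$. Moreover $d\eta=\pi^*F$,
where
\begin{equation}\label{data}
dF=0,\qquad da=-\iota_ZF,\qquad a\ne0 .
\end{equation}
We call a solution $(F,a)$ of (\ref{data}) \emph{twist data} for $Z$.
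Conversely, given twist data and a principal $\mathrm U(1)$- or $\R$-bundle
with connection $\eta$, curvature $F$ and generator $X_P$, we set
$Z_1=Z^h+aX_P$, where $Z^h$ is the horizontal lift. Such a bundle exists
locally, and the condition on the two quotients holds on small coordinate balls
in it. By the Poincar\'e lemma the germ of $P$ at a point is determined by the
germ of $(Z,F,a)$.

Put $\cH=\Ker\eta$. We identify $\cH$ with both $\pi^*TM$ and
$\bar\pi^*T\bar M$. Tensor fields on $M$ and on $\bar M$ thus become tensor
fields on $\cH$ invariant under $X_P$ and under $Z_1$, respectively. With this
convention
\begin{equation}\label{XZ}
X=X_P-a^{-1}Z_1=-a^{-1}Z .
\end{equation}
A $Z$-invariant almost quaternionic structure $Q$ on $M$ defines an
$X$-invariant one $\bar Q$ on $\bar M$ by $\bar\pi^*\bar Q=\pi^*Q$. For the
data (\ref{Fa}) this is the structure constructed in \cite{CH2}; see Theorem
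4.8 and Remark 4.9 there. The \emph{dual} correspondence space
$(P,\eta/a,Z_1,X_P)$ exchanges $M$ and $\bar M$. Its curvature is $F/a$ on
$\cH$.

\begin{proposition}\label{twist}
Suppose that $Z$ preserves $Q$ and a quaternionic connection $\nabla$ on $M$,
and let $D=\pi^*\nabla$ be the induced connection on $\cH$.
\begin{itemize}
\item[\rm(1)] If $F$ is $Q$-hermitian, then
\begin{equation}\label{conn}
\bar\nabla_UW=D_UW+\frac1{2a}\Big(F(U,W)Z-\sum_\alpha
F(U,I_\alpha W)I_\alpha Z\Big)
\end{equation}
is an $X$-invariant quaternionic connection for $\bar Q$. In the directions of
$\cH$, the connections $\pi^*\nabla$ and $\bar\pi^*\bar\nabla$ agree on
sections of $\pi^*Q$.
\item[\rm(2)] If $n\ge2$ and $\bar Q$ is quaternionic, then $F$ is
$Q$-hermitian at all points where $Z\neq0$.
\end{itemize}
\end{proposition}

\begin{proof}
The flows of $X_P$ and $Z_1$ preserve $D$. Restricting $D$ to $Z_1$-invariant
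sections $U,W$ of $\cH$ therefore gives an $X$-invariant connection $\bar D$ on
$\bar M$. By the Leibniz rule $\bar\pi^*\bar D=D$ in the directions of $\cH$,
so $\bar D$ preserves $\bar Q$. As $\nabla$ is torsion-free,
$D_UW-D_WU=[U,W]-\eta([U,W])X_P$. The bracket on $\bar M$ is represented by
$[U,W]-a^{-1}\eta([U,W])Z_1$. Since $\eta([U,W])=-F(U,W)$, the torsion of
$\bar D$ is
\begin{equation}\label{torsion}
T(U,W)=-a^{-1}F(U,W)Z .
\end{equation}

(1) Write (\ref{conn}) as $\bar\nabla=\bar D+C$. The tensor $C$ does not depend
on the frame and is invariant under $X_P$ and $Z_1$. With
$A=F(U,\cdot)\otimes Z$ we have $2aC_U=A+\sum I_\alpha^{-1}AI_\alpha$, which
commutes with $Q$. So $\bar\nabla$ and $\bar D$ induce the same connection on
$\bar Q$. The forms $F(\cdot,I_\alpha\,\cdot)$ are symmetric because $F$ is
$Q$-hermitian. Hence $C_UW-C_WU=-T(U,W)$, and $\bar\nabla$ is torsion-free.

(2) Let $\nabla'$ be a quaternionic connection for $\bar Q$ and
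$G=\bar D-\nabla'$. Each $G_U$ normalizes $\bar Q$, and $T(U,W)=G_UW-G_WU$. Fix
a point with $Z\ne0$ and any admissible frame $(J_1,J_2,J_3)$ there. Write
$G_U^Q=\sum g_\alpha(U)J_\alpha$, complexify, and take types with respect to
$J_1$. For $W\in T^{0,1}$ we have $J_3W=iJ_2W\in T^{1,0}$, while $J_1$ and
$G_U-G_U^Q$ preserve types. With $g=g_2+ig_3$, the $(1,0)$-part of
(\ref{torsion}) is
\[ -a^{-1}F(U,W)Z^{1,0}=J_2\big(g(U)W-g(W)U\big),\qquad U,W\in T^{0,1}. \]
Suppose that $g(U)=1$ for some $U\in T^{0,1}$. As $W$ runs through
$T^{0,1}\cap\Ker g$, the right-hand side fills a space of dimension $2n-1>1$,
whereas the left-hand side stays in a line. Thus $g=0$ on $T^{0,1}$. Since
$Z^{1,0}\ne0$, the real form $F$ has no $(0,2)$-part. As $J_1\in\cZ$ was
arbitrary, $F$ is $Q$-hermitian.
\end{proof}

\section{The H/Q-correspondence and its inverse}

We now apply Proposition \ref{twist} in both directions. The following lemma
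serves for both.

\begin{lemma}\label{frame}
Let $\bar\pi:P\to(\bar M,\bar Q)$ be a submersion, $Z_1$ a vertical vector
field and $X_P$ a lift of a quaternionic vector field $X$. Let $(I_\alpha)$ be
an admissible frame of $\bar\pi^*\bar Q$ with $L_{X_P}I_\alpha=0$,
$L_{Z_1}I_1=0$ and $L_{Z_1}I_2=-2I_3$. For any quaternionic connection
$\nabla$, the connection form $\theta$ of $\bar\pi^*\nabla$ in this frame
satisfies
\[ \theta(X_P)=\mu^\nabla,\qquad\theta(Z_1)=-I_1 . \]
\end{lemma}

\begin{proof}
By (\ref{Lie}) and the Leibniz rule,
$L_{X_P}I_\alpha=[\theta(X_P)-\mu^\nabla,I_\alpha]$ and
$L_{Z_1}I_\alpha=[\theta(Z_1),I_\alpha]$. An element of $\bar Q$ is determined
by its commutators with $I_1$ and $I_2$.
\end{proof}

\begin{theorem}[H/Q-correspondence, sharp form]\label{HQ}
Let $M$ be a hypercomplex manifold of dimension $4n$ with a rotating vector
field $Z$, and let $(\bar M,\bar Q,X)$ be a twist of $M$ with twist data
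$(F,a)$.
\begin{itemize}
\item[\rm(1)] If $F$ is $Q$-hermitian, then $I_1$ descends to a complex
structure $I$ on $\bar M$ and $(\bar Q,I,X)$ is a rotating triple with
$\lambda=-1/a$. The connection $\nabla^I$ is given by {\rm(\ref{conn})} with
$\nabla=\nabla^0$. In the frame $(I_\alpha)$ of $\bar\pi^*\bar Q$ we have
$\theta^I_1=-\eta/a$.
\item[\rm(2)] If $n\ge2$, then $\bar Q$ is quaternionic if and only if $F$ is
$Q$-hermitian.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Let $\bar\nabla$ be given by Proposition \ref{twist} for $\nabla=\nabla^0$,
and let $\theta$ be its connection form on $P$ in the frame $(I_\alpha)$. Then
$\theta=0$ on $\cH$ because $\nabla^0I_\alpha=0$, and $\theta(Z_1)=-I_1$ by
Lemma \ref{frame}. Hence $\theta=-(\eta/a)I_1$. The tensor $I_1$ is
$Z$-invariant, so it descends to an $X$-invariant $I$, and $\bar\nabla I=0$ by
(\ref{nablaI}). The form $(R^{\bar\nabla})^Q=-a^{-1}F\otimes I$ is
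$\bar Q$-hermitian, which gives anti-self-duality when $n=1$. Finally
$\lambda I=\theta(X_P)=-a^{-1}I$.

(2) Since $L_ZI_2$ has no zeros, $Z$ does not vanish on any non-empty open set.
The claim follows from (1), Proposition \ref{twist}(2) and continuity.
\end{proof}

\begin{example}\label{counter}
Let $n\geq2$ and $M=\C^n\times\C^n\ni(q,p)$, with
\[ I_1(U,W)=(iU,-iW),\qquad I_2(U,W)=(W,-U),\qquad Z=(2iq,0). \]
Then $Z$ is rotating. Let $p^1,p^2$ be two of the real linear coordinates on
the second factor, and take $\Theta=dp^1\wedge dp^2$ and $f=2$. Then
$\iota_Z\Theta=0$, $F=\Theta$ and $a=2$. On $P=M\times\R/2\pi\mathbb Z$ with
$\eta=dt+p^1dp^2$, the field $Z_1=Z+2\partial_t$ generates a free circle
action. All hypotheses of \cite[Theorems 4.1 and 4.8]{CH2} hold. But $F$ is not
$I_2$-invariant, so $\bar Q$ admits no torsion-free connection.
\end{example}

\begin{remark}\label{gap}
The gap in \cite{CH2} is in Lemma 3.7, on the integrability of the conification
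$\hat M=(\HH^*\times P)/\langle V_1\rangle$. Its proof discards the
$X_P$-components of brackets, although the projection to $\hat M$ annihilates
$V_1$ and not $X_P$. In the notation used there, the Nijenhuis tensor of
$\hat I_\alpha$ on two horizontal vectors is
\[ \big(F(I'_\alpha U,I'_\alpha W)-F(U,W)\big)\widehat{X_P}
-\big(F(I'_\alpha U,W)+F(U,I'_\alpha W)\big)\hat I_\alpha\widehat{X_P}. \]
So the conification requires a $Q$-hermitian $F$ in every dimension. The
HK/QK-correspondence is not affected, since there $F$ is $Q$-hermitian
\cite{Hay,H1}.
\end{remark}

From now on, the H/Q-correspondence means the construction of Theorem
\ref{HQ}(1). To invert it, let $(\bar Q,I,X)$ be a rotating triple on $\bar M$.
Let $\bar\pi:S\to\bar M$ be the circle bundle of admissible frames with
$I_1=I$. Let $Z_1$ generate the action $I_2\mapsto e^{-2tI}I_2$ of
$\R/\pi\mathbb Z$, and let $X_P$ be the natural lift of $X$. The tautological
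frame of $\bar\pi^*\bar Q$ satisfies the hypotheses of Lemma \ref{frame}. Hence
the connection form of $\nabla^I$ on $S$ satisfies
\begin{equation}\label{onS}
\theta^I_1(X_P)=\lambda,\qquad\theta_1^I(Z_1)=-1 .
\end{equation}
In particular $X_P$ has no zeros, even if $X$ has. We call the triple
\emph{regular} if the space of integral curves of $X_P$ is a manifold onto
which $S$ submerses. This holds, for example, if $X$ generates a free circle
action.

\begin{theorem}[Inverse correspondence]\label{inverse}
\mbox{}
\begin{itemize}
\item[\rm(1)] Let $(\bar Q,I,X)$ be a rotating triple. Let $P$ be a small ball
in $S$ or, in the regular case, all of $S$. Then
$(P,\theta_1^I/\lambda,X_P,Z_1)$ is a correspondence space. The tautological
frame descends to a hypercomplex structure on $M=P/\langle X_P\rangle$, the
field $Z$ is rotating, $F$ is $Q$-hermitian and $a=-1/\lambda$. The
H/Q-correspondence applied to these data returns $(\bar Q,I,X)$.
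\item[\rm(2)] Suppose that $(\bar Q,I,X)$ is obtained by the H/Q-correspondence
from a correspondence space $P$. Then there is a canonical local diffeomorphism
$P\to S$ over $\bar M$ which identifies $\eta$, $X_P$, $Z_1$ and $(I_\alpha)$
with the objects in {\rm(1)}.
\end{itemize}
Consequently, up to isomorphism, germs of hypercomplex manifolds with a
rotating vector field and $Q$-hermitian twist data correspond bijectively to
germs of rotating triples with a point of $S$ over the base point. Globally,
such data on correspondence spaces in which $Z_1$ generates a free action of
$\R/\pi\mathbb Z$ correspond bijectively to regular rotating triples.
\end{theorem}

\begin{proof}
(1) The fields $X_P$ and $Z_1$ commute and preserve $\theta^I_1$ and $\lambda$.
By (\ref{onS}) we obtain a correspondence space with $a=-1/\lambda$. Its dual
has the one-form $-\theta_1^I$, whose curvature is $\bar Q$-hermitian by Lemma
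\ref{cx}. Proposition \ref{twist}(1), applied to the dual space and to
$\nabla^I$, gives a torsion-free connection on $M$. The tautological frame is
$X_P$-invariant, so it descends to $M$. It is parallel for $\bar\pi^*\nabla^I$
along $\cH=\Ker\theta_1^I$. By the same proposition it is parallel for the
connection on $M$, and hence it is a hypercomplex structure. The equations
$L_{Z_1}I_1=0$ and $L_{Z_1}I_2=-2I_3$ show that $Z$ is rotating. On $\cH$ we
have $F=d\theta^I_1/\lambda$, which is $Q$-hermitian. By construction the twist
of $(Q,I_1)$ is $(\bar Q,I)$, and $\bar\pi_*X_P=X$.

(2) The frame $(I_\alpha)$ of $\bar\pi^*\bar Q$ is a map $\phi:P\to S$ over
$\bar M$. The equations $L_{X_P}I_\alpha=0$ and $L_{Z_1}I_2=-2I_3$ say that
$\phi$ relates $X_P$ and $Z_1$ to the fields of the same name on $S$. In
particular $\phi$ is a local diffeomorphism. By Theorem \ref{HQ},
$\phi^*(\theta^I_1/\lambda)=(-\eta/a)(-a)=\eta$.

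If $Z_1$ generates a free action of $\R/\pi\mathbb Z$, then $\phi$ is a
morphism of principal bundles and thus a diffeomorphism. Both bijections
follow.
\end{proof}

\section{The image of the H/Q-correspondence}

Let $X$ be a quaternionic vector field on a quaternionic manifold
$(\bar M,\bar Q)$. In this section we decide when $(\bar Q,X)$ can be completed
to a rotating triple near a point $x$.

The flow of $X$ lifts to biholomorphic maps of $\cZ$, so its generator $X^\cZ$
is the real part of a holomorphic vector field. By (\ref{Lie}), the
$\nabla$-vertical part of $X^\cZ$ at $J$ is $[\mu^\nabla,J]$. If $X_x=0$, then
$\mu_x:=\mu^\nabla_x$ does not depend on $\nabla$ by (\ref{change}), and
$[\mu_x,\cdot\,]$ generates the action of the flow on $\bar Q_x$.

\begin{lemma}\label{hyp}
Suppose that $\mu^\nabla_x=\lambda_0J$ with $\lambda_0\ne0$ and $J\in\cZ_x$.
Let $w$ be a holomorphic function near $J$ such that $w(J)=0$, $\Ker dw_J$ is
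the $\nabla$-horizontal space, and $X^\cZ w=\kappa w$ for a constant $\kappa$.
Then near $x$ there is a rotating triple $(\bar Q,I,X)$ with $I_x=J$.
\end{lemma}

\begin{proof}
Near $J$, the set $\{w=0\}$ is a complex hypersurface transverse to the fibre.
So it is the image of a local section $I$, which is integrable by Lemma
\ref{cx}. Since $X^\cZ$ is tangent to it, $L_XI=0$. Since it is horizontal at
$J$, we have $(\nabla I)_x=0$. Therefore $\nabla^I=\nabla+S^\xi$ with
$\xi_x=0$, and $\lambda(x)=\lambda_0$.
\end{proof}

\begin{theorem}[Local image]\label{image}
Let $X$ be a quaternionic vector field on a quaternionic manifold
$(\bar M,\bar Q)$ of dimension $4n\geq4$, and let $x\in\bar M$. Then
$(\bar Q,X)$ arises near $x$ from a hypercomplex manifold by the
H/Q-correspondence if and only if one of the following holds:
\begin{itemize}
\item[\rm(a)] $X_x\ne0$;
\item[\rm(b)] $X_x=0$, $\mu_x\neq0$, and $X$ is linear in some real-analytic
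chart centred at $x$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorems \ref{HQ} and \ref{inverse} we must show that a rotating triple
$(\bar Q,I,X)$ exists near $x$ exactly in the cases (a) and (b).

Suppose that it exists and that $X_x=0$. Then $\mu_x=\lambda(x)I_x\ne0$. By
Lemma \ref{cx} and (Q3), $I$ is analytic. The Christoffel symbols of $\nabla^I$
are, at each point, the unique solution of a system of linear equations with
analytic coefficients. So $\nabla^I$ is analytic. As $X$ preserves $\nabla^I$,
it is linear in the normal coordinates at $x$. Thus (b) holds.

Assume (a) and choose any $J\in\cZ_x$. The vectors $I_\alpha X_x$ are linearly
independent, so by (\ref{change}) there is a quaternionic connection with
$\mu_x^\nabla=J$. Then $X^\cZ_J$ is non-zero and horizontal. Choose holomorphic
coordinates $z_1,\dots,z_{2n+1}$ centred at $J$ in which the $(1,0)$-part of
$X^\cZ$ is $\partial/\partial z_1$. The horizontal space at $J$ is a complex
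hyperplane, and hence the kernel of a linear function $w$ of these coordinates.
It contains $X_J^\cZ$, so $w$ does not involve $z_1$ and $X^\cZ w=0$. Lemma
\ref{hyp} applies.

Assume (b). Then $X$ preserves the flat connection of the given chart. By the
trace formula in (Q1), exactly one quaternionic connection $\nabla$ induces the
same connection on $\Lambda^{4n}T^*\bar M$ as this flat connection. By
uniqueness $\nabla$ is $X$-invariant, and it is analytic for the same reason as
$\nabla^I$ above. Write $\mu_x=\lambda_0J$ with $J\in\cZ_x$. For small
$v\in T_x\bar M$ and $K\in\cZ_x$, let $\Phi(v,K)$ be the parallel translate of
$K$ along $\exp(tv)$, $0\le t\le1$. Then $\Phi$ is an analytic local
diffeomorphism at $(0,J)$. It carries the product of the isotropy flows on
$T_x\bar M$ and $\cZ_x$ to the flow of $X^\cZ$, and its differential maps
$T_x\bar M$ onto the horizontal space at $J$.

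The flow on the sphere $\cZ_x$ is a rotation fixing $\pm J$. It multiplies a
holomorphic stereographic coordinate $\zeta$ centred at $J$ by $e^{\kappa t}$
for some constant $\kappa$. Define $u$ by $u(\Phi(v,K))=\zeta(K)$. This
function is real-analytic and satisfies $u(J)=0$ and $X^\cZ u=\kappa u$.
Moreover $du_J$ is complex linear, and its kernel is the horizontal space.

It remains to replace $u$ by a holomorphic function. In holomorphic coordinates
centred at $J$, write $u$ as a convergent power series $\hat u(z,\bar z)$ and
put $w(z)=\hat u(z,0)$. Then $dw_J=du_J$. We have
\[ X^\cZ=\sum_j\Big(v_j(z)\frac{\partial}{\partial z_j}
+\overline{v_j(z)}\frac{\partial}{\partial\bar z_j}\Big) \]
with $v_j$ holomorphic and $v_j(0)=0$. Hence the terms without $\bar z$ in the
power series identity $X^\cZ u=\kappa u$ give $X^\cZ w=\kappa w$. Lemma
\ref{hyp} applies again.
\end{proof}

\begin{corollary}
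Let $X$ generate a circle action preserving a quaternionic structure $\bar Q$.
Then $(\bar Q,X)$ arises from the H/Q-correspondence near $x$ if and only if
$x$ is not a fixed point at which the circle acts trivially on $\bar Q_x$. Every
free orbit has an invariant neighbourhood which is the twist of a hypercomplex
manifold by a principal circle bundle.
\end{corollary}

\begin{proof}
The field $X$ is analytic because $X^\cZ$ is. Averaging an analytic chart over
the circle linearizes $X$ at a fixed point, so the first claim follows from
Theorem \ref{image}. For the second, restrict the local structure $I$ to a
small slice and extend it equivariantly. The extension agrees with $I$ near the
slice, so it gives a regular rotating triple on an invariant neighbourhood. Now
apply Theorem \ref{inverse}.
\end{proof}

\begin{remark}
In case (a), the invariant complex hypersurfaces in $\cZ$ are locally the
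hypersurfaces in the space of the coordinates $z_2,\dots,z_{2n+1}$.
Transversality to the fibre and $\lambda(x)\ne0$ are open conditions on their
tangent space. So the hypercomplex data which produce a given germ $(\bar Q,X)$
depend on one holomorphic function of $2n-1$ variables.
\end{remark}

The next example shows that linearizability in (b) is a genuine restriction.

\begin{example}
On $\HH^n$, with $\bar Q$ given by right multiplications, let
$X_q=iq-qi-qq_1$, where $q_1$ is the first component of $q$. The derivative
$v\mapsto iv-vi-vq_1-qv_1$ normalizes $\bar Q$. So $X$ is quaternionic, and
$\mu_0=-R_i\neq0$. On the real line $q=(t,0,\dots,0)$ we have
$X=-t^2\partial_t$, so a non-constant integral curve tends to $0$. The linear
part of $X$ is skew-symmetric and has no such curve. Hence $X$ is not
linearizable, and $(\bar Q,X)$ does not arise from the H/Q-correspondence near
$0$.
\end{example}

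\section{The two-form $\Theta$ and the Q/H-correspondence}

In this section we return to the data $(\Theta,f)$ of \cite{CH2} and show how
to choose them in order to invert the construction of \cite{CH1}.

\begin{lemma}\label{Theta}
Let $(F,a)$ be twist data for a rotating vector field $Z$. The pairs
$(\Theta,f)$ with $d\Theta=0$ and $df=-\iota_Z\Theta$ which satisfy
{\rm(\ref{Fa})} are exactly those with
\begin{equation}\label{ode}
Zf=0,\qquad f+\tfrac12df(I_1Z)=a,\qquad \Theta=F-\tfrac12d(df\circ I_1).
\end{equation}
They exist near every point where $Z\neq0$.
\end{lemma}

\begin{proof}
Substituting $\iota_Z\Theta=-df$ in (\ref{Fa}) gives (\ref{ode}). Conversely,
(\ref{ode}) implies $L_Z(df\circ I_1)=0$, and so
$\iota_Z\Theta=-da+\frac12d(df(I_1Z))=-df$. Where $Z\ne0$, the commuting fields
$Z$ and $I_1Z$ are coordinate vector fields. Since $Za=0$, the first two
equations in (\ref{ode}) reduce to a linear ordinary differential equation with
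parameters.
\end{proof}

In particular, in case (a) of Theorem \ref{image} the twist data can be taken
in the form (\ref{Fa}). At zeros of $Z$, twist data are strictly more general.

\begin{example}\label{noTheta}
Let $M=\HH^n$ with Euler vector field $V$ and $Z=I_1V$. Let $F\neq0$ be a
constant $Q$-hermitian two-form and $a=1+\frac12F(V,I_1V)$. These are twist data
near $0$. The second equation in (\ref{ode}) reads $f-\frac12Vf=a$. The
quadratic Taylor term of the left-hand side vanishes for every smooth $f$, and
that of $a$ does not. So there is no pair $(\Theta,f)$ near $0$.
\end{example}

We recall the Q/H-correspondence, in a slightly more general form than in
\cite{CH1}; compare \cite[Section 3]{Has}. Let $X$ generate a free circle action
on $(\bar M,\bar Q)$ which preserves $\bar Q$, a quaternionic connection
$\nabla$ and a volume element $\nu$. The Swann bundle consists of the pairs
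$(r\nu,(I_1,I_2,I_3))$ of a volume element and an admissible frame. The
connection $\nabla$ and a constant $c\neq0$ determine structures
$\hat I_\alpha$ on it \cite[Section 3.2]{CH1}. We need only the following
properties, which are immediate from their definition. They preserve the
vertical and the $\nabla$-horizontal distributions, $\hat I_\alpha$ acts as
$I_\alpha$ on the latter, and the connection forms satisfy
\begin{equation}\label{vert}
\theta_2\circ\hat I_3=\theta_1 .
\end{equation}
Let $\sigma=\sum\sigma_\alpha I_\alpha$ be an invariant section of $\bar Q$
without zeros. Put $\hat\mu_\alpha=r^{2/c}\sigma_\alpha$ and
$P=\hat\mu^{-1}(1,0,0)$. Assume that $\hat\mu$ is a hypercomplex moment map in
the sense of Joyce \cite{J1} for the natural lift $\hat X$ of $X$, that is,
\begin{equation}\label{CR}
d\hat\mu_1\circ\hat I_1=d\hat\mu_2\circ\hat I_2=d\hat\mu_3\circ\hat I_3=:\tau,
\qquad\tau(\hat X)\ne0\ \mbox{ on }P .
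\end{equation}
Then $\mathcal U=TP\cap\Ker\tau$ is invariant under the $\hat I_\alpha$ and
complementary to $\hat X$ in $TP$. It induces the hypercomplex structure of the
quotient $M'=P/\mathrm U(1)$. In \cite{CH1}, $\sigma$ is a constant multiple of
$\mu^\nabla$.

\begin{theorem}[Inversion of the Q/H-correspondence]\label{QH}
In this situation let $I=\sigma/|\sigma|$, where
$|\sigma|^2=\sum\sigma_\alpha^2$.
\begin{itemize}
\item[\rm(1)] $(\bar Q,I,X)$ is a regular rotating triple, $P\cong S$, and $M'$
is the hypercomplex manifold of Theorem {\rm\ref{inverse}}. Hence the
H/Q-correspondence with $\eta=\theta_1^I/\lambda$ and $a=-1/\lambda$ maps $M'$
back to $(\bar M,\bar Q,X)$.
\item[\rm(2)] Suppose that $\nabla\nu=0$ and that $\sigma$ is a constant
multiple of $\mu^\nabla$, and write $\mu^\nabla=mI$. Then these twist data are
globally of the form {\rm(\ref{Fa})}, with
\[ \pi^*\Theta=d\big(\theta_1/m\big)\big|_P,\qquad f=-1/m . \]
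The original connection is recovered as $\nabla=\nabla^I-S^{df/2f}$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) The level set $P$ is given by $I_1=I$ and $r^{2/c}|\sigma|=1$. Forgetting
$r$ identifies it with $S$, and $\hat X$ with $X_P$. Define one-forms on
$\bar M$ by
\[ \gamma(U)=\tfrac2c\,d\log r(U^h),\qquad
\xi=-\tfrac12(\gamma+d\log|\sigma|), \]
where $U^h$ is the $\nabla$-horizontal lift. The numbers $d\hat\mu_\alpha(U^h)$
are the components of $r^{2/c}(\gamma(U)\sigma+\nabla_U\sigma)$. At a point of
$P$, by (\ref{nablaI}), they are
\[ -2\xi(U),\qquad2\theta_3(U),\qquad-2\theta_2(U), \]
where $\theta_2,\theta_3$ are computed in a local section of $S$ through that
point. So (\ref{CR}) gives
$-\xi\circ I_1=\theta_3\circ I_2=-\theta_2\circ I_3$. This means that
$\theta_2=\xi\circ I_2$ and $\theta_3=\xi\circ I_3$ on $S$. By (\ref{change}),
$I$ is integrable, $\nabla^I=\nabla+S^\xi$ and
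$\theta_1^I=\theta_1-\xi\circ I_1$.

Let $v\in\mathcal U$ project to $U\in T\bar M$. Since $\hat I_3v$ is tangent to
$P$, (\ref{vert}) yields
\[ \theta_1(v)=\theta_2(\hat I_3v)=\xi(I_2I_3U)=\xi(I_1U). \]
Comparing ranks we get $\mathcal U=\Ker\theta_1^I$. As $X_P\notin\mathcal U$,
the function $\lambda=\theta_1^I(X_P)$ has no zeros. On $\mathcal U$ the
$\hat I_\alpha$ act as the tautological frame. This proves (1).

(2) Now $\gamma=0$, so $\xi=-dm/2m=df/2f$ for $f=-1/m$. This gives the formula
for $\nabla$. The function $f$ is $X$-invariant, so it is also a $Z$-invariant
function on $M'$. By (\ref{change}) we have $\lambda=m-\xi(IX)$. In view of
(\ref{XZ}) this reads
\[ -\frac1a=-\frac1f+\frac{df(I_1Z)}{2fa}, \]
that is, $f+\frac12df(I_1Z)=a$. Next we claim that on $P$
\[ \theta_1/m=\eta-\tfrac12\pi^*(df\circ I_1). \]
Both sides take the value $1$ on $X_P$, by Lemma \ref{frame}. On $\cH$ we have
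$\theta_1/m=-f\,\xi\circ I_1=-\frac12df\circ I_1$. This proves the claim.
Differentiating it we obtain the last equation in (\ref{ode}), and Lemma
\ref{Theta} concludes the proof.
\end{proof}

\begin{remark}
Under the assumptions of (2), the volume element $|m|^{-2(n+1)}\nu$ is
$\nabla^I$-parallel by (Q1). The correction term in (\ref{conn}) has trace
$2\,da(U)/a$. Hence $a^{-2}|m|^{-2(n+1)}\nu$ defines a volume element on $M'$
which is parallel for the Obata connection. Theorem \ref{inverse} has no such
restriction. For instance, it covers $\mathrm{SU}(3)$, which has a rotating
vector field \cite[Example 5.4]{CH2} and Obata holonomy $\mathrm{GL}(2,\HH)$
\cite{So}.
\end{remark}

\section{The generalized supergravity c-map}

In this last section we apply Theorem \ref{HQ} to tangent bundles. Let
$(N,J,\nabla,V)$ be a connected conical special complex manifold. Thus $\nabla$
is a flat torsion-free connection on the complex manifold $(N,J)$, the tensor
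$\nabla J$ is symmetric, $\nabla V=\mathrm{id}$ and $\nabla_VJ=0$. It follows
that $\nabla(JV)=J$. In terms of horizontal and vertical lifts to $M=TN$, put
\[ I_1(U^h+W^v)=(JU)^h-(JW)^v,\qquad I_2(U^h+W^v)=W^h-U^v . \]
This defines a hypercomplex structure, and $Z=2(JV)^h$ is rotating
\cite[Lemmas 6.3 and 8.1]{CH2}. We call a tensor field on $M$
\emph{translation invariant} if it is preserved by the vertical lifts of all
local parallel vector fields.

\begin{theorem}[Data for the generalized supergravity c-map]\label{cmap}
The translation invariant pairs $(F,a)$ on $TN$ with $F$ closed and
$Q$-hermitian and $da=-\iota_ZF$ are exactly the following:
\begin{gather*}
F(U^h,W^h)=F(U^v,W^v)=\psi(U,W),\qquad F(U^h,W^v)=b(U,W),\\
a=\psi(V,JV)+c .
\end{gather*}
Here $\psi$ is a parallel $J$-invariant two-form, $c$ is a constant, and $b$ is
a tensor field which is locally the Hessian $\nabla d\varphi$ of a
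pluriharmonic function with $V\varphi=\varphi$. Each such pair yields, locally
on $\{a\neq0\}$, a quaternionic manifold of dimension $2\dim N$ with a rotating
triple. If $\dim N\geq4$, no other translation invariant twist data yield a
quaternionic manifold.
\end{theorem}

\begin{proof}
Let $q^i$ be affine coordinates on $N$ and $p^i$ the induced fibre coordinates.
Translation invariance means that all coefficients depend on $q$ only.
Invariance of $F$ under $I_2$ means that
\[ F=\tfrac12\sum\psi_{ij}(dq^i\wedge dq^j+dp^i\wedge dp^j)
+\sum b_{ij}\,dq^i\wedge dp^j \]
with $b$ symmetric. Invariance under $I_1$ then means $\psi(J\cdot,J\cdot)=\psi$
and $b(J\cdot,J\cdot)=-b$. The form $F$ is closed if and only if the
$\psi_{ij}$ are constant and $\partial_kb_{ij}$ is totally symmetric. The latter
says that locally $b=\nabla d\varphi$. Since $\nabla J$ is symmetric,
\[ d(d\varphi\circ J)(U,W)=b(U,JW)-b(JU,W). \]
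So the condition $b(J\cdot,J\cdot)=-b$ says that $\varphi$ is pluriharmonic.

The $dp$-component of $da=-\iota_ZF$ is $b(JV,\cdot)=0$. It is equivalent to
$0=b(V,\cdot)=d(V\varphi-\varphi)$, and thus to $V\varphi=\varphi$ after adding
a constant to $\varphi$. The $dq$-component is
$da=-2\iota_{JV}\psi=d(\psi(V,JV))$. The last two claims follow from Theorem
\ref{HQ}.
\end{proof}

\begin{remark}
Let $\pi_{TN}:TN\to N$ be the projection. By Lemma \ref{Theta}, these data have
the form (\ref{Fa}) with $f=c-\psi(V,JV)$ and $\Theta=F-2\pi_{TN}^*\psi$. If $N$
is conical special K\"ahler with K\"ahler form $\psi$ and $b=0$, then $\Theta$
is up to sign the K\"ahler form of $I_1$, and we are in the setting of the
supergravity c-map \cite{ACDM,MS}. In \cite[Corollary 8.6]{CH2} the curvature
$F=\pi_{TN}^*\psi$ is used instead. For $\psi\ne0$ and $\dim N\ge4$ that twist
is not quaternionic, and Theorem \ref{cmap} supplies the missing term
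$\frac12\sum\psi_{ij}\,dp^i\wedge dp^j$.
\end{remark}

\end{document}
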